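\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

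\begin{document}

\title{Sharp asymptote of the vorticity of a plane viscous flow past a body at any Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the steady incompressible Navier-Stokes equations in a planar exterior domain, with a nonzero velocity at infinity. For small data, Guillod and Wittwer found an asymptote of the vorticity that remains valid outside the wake. It is the product of an exponential, a power of the distance that depends on the net force, and an amplitude that depends on the direction. We prove that every solution has such an asymptote, whatever its size and flux, and we determine the optimal remainder. The next term is explicit, with a coefficient proportional to the square of the drag, and the resulting expansion is relevant both inside and outside the wake. We also show that the amplitude is analytic except in the downstream direction, and that it has finitely many zeros unless the flow is irrotational at large distances. For all other flows, the rate of decay is therefore attained in all but finitely many directions.
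\end{abstract}
\noindent{\small\textit{Keywords:} Navier-Stokes equations, Exterior domain, Vorticity, Asymptotic behavior, Unique continuation\\
\textit{MSC class:} 76D05, 35Q30, 35B40, 35C20, 35B60, 76D25}

\section{Introduction}

Let $\mathcal{B}\subset\mathbb{R}^2$ be a smooth bounded domain and let $\Omega=\mathbb{R}^2\setminus\overline{\mathcal{B}}$. A steady viscous flow around $\mathcal{B}$ is a solution in $\Omega$ of
\begin{equation}\label{eq:ns}
\begin{aligned}
\Delta\bu-\nabla p&=\bu\cdot\nabla\bu+\bff\,, & \nabla\cdot\bu&=0\,,\\
\bu|_{\partial\mathcal{B}}&=\bu^*\,, & \lim_{|\bx|\to\infty}\bu&=\bu_\infty\neq\bzero\,,
\end{aligned}
\end{equation}
where $\bff$ has bounded support. After a rotation and a dilation, $\bu_\infty=2\be_1$. Outside a large disk, solutions are understood to be smooth, as all locally $H^1$ weak solutions are. The flux and the net force are
\[
Q=\int_{|\bx|=r}\bu\cdot\be_r\,,\qquad
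\bF=\int_{|\bx|=r}\bigl(\nabla\bu+(\nabla\bu)^T-p\boldsymbol{1}-\bu\otimes\bu\bigr)\be_r\,,
\]
and do not depend on the large radius $r$. We put $D=F_1+2Q$, which is the drag when $Q=0$.

The classical theory of \eqref{eq:ns} is presented by \citet[Chapter XII]{Galdi}. \citet{Leray} constructed flows with finite Dirichlet integral. Following the work of \citet{GilbargWeinberger} and \citet{Amick}, \citet{KPR} proved that such flows have a limit at infinity. For small Reynolds numbers, \citet{FinnSmith} solved \eqref{eq:ns}, and \citet{KR} showed that Leray's flows have the prescribed limit. The velocity at large distances was described by \citet{Smith}, \citet{Babenko} and \citet{Sazonov}, and the vorticity $\omega=\partial_1u_2-\partial_2u_1$ inside the wake by \citet{Babenko} and \citet{Clark}. Outside the wake, where $\omega$ is exponentially small, the best result we know of is that of \citet{GW}. For $Q=0$ and under a smallness condition, they proved that
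\begin{equation}\label{eq:one}
\omega=r^{\gamma(\theta)}\left[\frac{\mu(\theta)}{r^{1/2}}+O\left(\frac{1}{r^{1/2+\varepsilon}}\right)\right]\e^{-r(1-\cos\theta)}\,,\qquad
\gamma(\theta)=A(1-\cos\theta)+B\sin\theta\,,
\end{equation}
with $\varepsilon<1/2$ and some periodic function $\mu$, which we call the amplitude. Their theorem does not say where $\mu$ is nonzero, so it gives no lower bound. The lower bounds obtained by quantitative unique continuation \citep{MWZ} are of the form $\exp(-Cr\log^2r)$.

We show that every solution of \eqref{eq:ns}, with no further hypothesis, satisfies
\begin{equation}\label{eq:two}
\omega=r^{\gamma(\theta)}\left[\frac{\mu(\theta)}{r^{1/2}}\left(1+\frac{D^2}{32\sqrt{\pi}}\,\frac{\cos\theta\,|\sin(\theta/2)|}{r^{1/2}}\right)+O\left(\frac{1}{r^{1/2+\varepsilon}}\right)\right]\e^{-r(1-\cos\theta)}
\end{equation}
for all $\varepsilon<1$ (Theorem~\ref{thm:main}). Hence \eqref{eq:one} always holds with $\varepsilon=1/2$, and for no larger $\varepsilon$ if $D\neq0$. We then prove that $\mu$ is analytic on $(0,2\pi)$ and has only finitely many zeros, unless $\omega$ has bounded support, and that the range $\varepsilon<1$ in \eqref{eq:two} is optimal (Theorem~\ref{thm:zeros}). The existence of solutions for large data is a separate question, which we do not address.

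The change of unknown and the Green function used below are those of \citet{GW}. The second term in \eqref{eq:two} comes from a term of order $r^{-1/2}$ in the outer velocity potential, which appears in the formal expansions of \citet{Imai} and \citet{Chang}. The proof of analyticity uses the potential and the stream function as coordinates, an idea of \citet{Boussinesq}; see also \citet{Choi}.

\paragraph{Notation}
The polar coordinates of $\bx$, $\bx_0$ and $\bx-\bx_0$ are $(r,\theta)$, $(r_0,\theta_0)$ and $(r_1,\theta_1)$, with angles in $(-\pi,\pi]$ unless stated otherwise. We put
\[
s=r(1-\cos\theta)\,,\qquad \rho=|\theta|+r^{-1/2}\,,\qquad z=x_1+ix_2\,,\qquad \bar\partial=\tfrac12(\partial_1+i\partial_2)\,,
\]
and $(a_1,a_2)^\perp=(-a_2,a_1)$. The Cauchy transform $\cC g(z)=\frac1\pi\int g(\bx_0)(z-z_0)^{-1}\rd\bx_0$ satisfies $\bar\partial\cC g=g$. Estimates are uniform in $\theta$, and constants may depend on the solution. We write $f=\tO(w)$ if $f=O(r^\delta w)$ for every $\delta>0$.

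\section{Asymptote for the linear equation}

The substitution $\omega=r^{-1/2}\e^{-s}b$ turns the Oseen operator $2\partial_1-\Delta$ into
\[
\cL b=r^{1/2}\e^{r}(1-\Delta)\bigl(r^{-1/2}\e^{-r}b\bigr)=2\partial_rb-\partial_r^2b-\frac{1}{r^2}\partial_\theta^2b-\frac{b}{4r^2}\,.
\]
The fundamental solution of $1-\Delta$ is $K_0(r)/2\pi$. So if $b$ is smooth, vanishes for $r\le2$, and both $b$ and $g=\cL b$ grow at most polynomially, then
\begin{equation}\label{eq:rep}
b(\bx)=\frac{1}{2\pi}\int\Bigl(\frac{r}{r_0}\Bigr)^{1/2}\e^{r-r_0}K_0(r_1)\,g(\bx_0)\,\rd\bx_0\,.
\end{equation}
The expected limit of $b$ as $r\to\infty$ is
\[
\mu[g](\theta)=\frac{1}{\sqrt{8\pi}}\int r_0^{-1/2}\e^{-r_0(1-\cos(\theta-\theta_0))}g(\bx_0)\,\rd\bx_0\,.
\]
To describe the convergence, we introduce
\[
\cD b=\Bigl(\frac{r}{\log r}\,\partial_rb\,,\ r^{-1/2}\partial_\theta b\Bigr)\,,\qquad
P_r(t)=\sqrt{\frac{r}{2\pi}}\,\e^{-r(\cosh t-1)}\,.
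\]
Part (c) of the next result is an analogue, at downstream infinity, of the approximation of solutions of elliptic equations by polynomials \citep{Bers}.

\begin{prop}\label{prop:lin}
Let $g$ vanish for $r\le2$ and satisfy $|g|\lesssim r^{-1-\sigma}\rho^k$ with $k\geq0$. Let $b$ be given by \eqref{eq:rep}, and let $\mu=\mu[g]$ if $\sigma>0$. The following holds for $r\geq16$.
\begin{enumerate}
\item[(a)] If $k=0$ and $\sigma<0$, then $|b|+|\cD b|\lesssim r^{-\sigma}$.
\item[(b)] If $k=0$ and $\sigma\in(0,1)\setminus\{1/2\}$, then $\mu$ is in the H\"older class $C^{2\sigma}$, and
\[
|b-\mu|\lesssim r^{-\sigma}\,,\qquad|\cD b|\lesssim r^{-\min(\sigma,1/2)}\,.
\]
\item[(c)] If $\sigma>0$ and $\ell=k+2\sigma$ is not an integer, there is a polynomial $\Pi$ of degree less than $\ell$ such that, with $b_\Pi=\int_{\mathbb{R}}P_r(t)\Pi(\theta+it)\,\rd t$,
\[
|\mu-\Pi|\lesssim|\theta|^\ell\,,\qquad|b-b_\Pi|+|\cD(b-b_\Pi)|\lesssim\rho^\ell\,.
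\]
\end{enumerate}
\end{prop}

\begin{proof}
For $N=4,8,16,\dots$, let $g_N$ be the restriction of $g$ to $N/2<r\le N$. Let $b_N$ be the corresponding integral \eqref{eq:rep} and let $\mu_N=\mu[g_N]$, which is an entire function. By Lemma~\ref{lem:dyadic} below,
\begin{gather}
\sum_{N>r/4}\bigl(|b_N|+|\cD b_N|\bigr)\lesssim r^{-\sigma}\rho^k\,,\label{eq:far}\\
b_N=\int_{\mathbb{R}}P_r(t)\,\mu_N(\theta+it)\,\rd t\qquad\text{for }N\le r/4\,,\label{eq:near}\\
\bigl|\mu_N^{(j)}(\theta+it)\bigr|\lesssim N^{j/2-\sigma}\bigl(|\theta|+N^{-1/2}\bigr)^k\e^{2N(\cosh t-1)}\qquad\text{for each }j\geq0\,.\label{eq:muN}
\end{gather}
For $N\le r/4$ the last exponential is at most $E=\e^{r(\cosh t-1)/2}$. Since $\cosh t-1\geq t^2/2$, we have for each real $j\geq0$
\begin{equation}\label{eq:moments}
\int_{\mathbb{R}}|t|^j\bigl(P_r+r|\partial_rP_r|\bigr)E\,\rd t\lesssim r^{-j/2}\,.
\end{equation}
Moreover $P_r$ is even and $\int P_r=\sqrt{2r/\pi}\,\e^rK_0(r)$, so that $\int P_r=1+O(1/r)$ and $\int r\partial_rP_r=O(1/r)$.

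Let $k=0$. Taylor's formula of second order in $t$ gives, for $N\le r/4$,
\[
|b_N-\mu_N(\theta)|+r|\partial_rb_N|\lesssim N^{1-\sigma}/r\,,\qquad|\partial_\theta b_N|\lesssim N^{1/2-\sigma}\,.
\]
Summing over $N$, and using \eqref{eq:far} and $|\mu_N(\theta)|\lesssim N^{-\sigma}$, we obtain the bounds in (a) and (b). The regularity of $\mu=\sum\mu_N$ follows from \eqref{eq:muN} with $t=0$ and $j\le2$: to estimate an increment of step $h$, one splits the sum at $N=h^{-2}$.

For (c), let $n=\lfloor\ell\rfloor$ and let $\Pi_N$ be the Taylor polynomial of degree $n$ of $\mu_N$ at $0$. Since $|\mu_N^{(j)}(0)|\lesssim N^{(j-\ell)/2}$, the series $\Pi=\sum\Pi_N$ converges. Put $\alpha=\theta+it$ and $\delta=|\alpha|+2r^{-1/2}$, and write
\[
S:=\sum_{N\le r/4}\mu_N-\Pi=\sum_{N\le\delta^{-2}}(\mu_N-\Pi_N)+\sum_{\delta^{-2}<N\le r/4}\mu_N-\sum_{N>\delta^{-2}}\Pi_N\,.
\]
By \eqref{eq:muN}, the terms of the three sums at the point $\alpha$ are bounded by multiples of
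\[
\delta^{n+1}N^{(n+1-\ell)/2}\,,\qquad\delta^kN^{-\sigma}E\,,\qquad\sum_{j\le n}\delta^jN^{(j-\ell)/2}\,.
\]
Their derivatives multiplied by $r^{-1/2}$ obey the same bounds. Hence $|S(\alpha)|+r^{-1/2}|S'(\alpha)|\lesssim\delta^\ell E$. Taking $t=0$ and $r\to\infty$ gives the estimate on $\mu$. Since $\delta\lesssim\rho+|t|$, the estimate on $b$ follows from \eqref{eq:far}, \eqref{eq:near} and \eqref{eq:moments}.
\end{proof}

\begin{lem}\label{lem:dyadic}
Under the hypotheses of Proposition~\ref{prop:lin}, the relations \eqref{eq:far}--\eqref{eq:muN} hold.
\end{lem}

\begin{proof}
Let $\vartheta\in(-\pi,\pi]$ be equal to $\theta-\theta_1$ modulo $2\pi$. Projecting $\bx=\bx_0+(\bx-\bx_0)$ on $\be_r$ gives
\[
r_0+r_1-r=r_0\bigl(1-\cos(\theta-\theta_0)\bigr)+r_1(1-\cos\vartheta)\,.
\]
In \eqref{eq:far}, the region $r_0\geq4r$ contributes $O(\e^{-r})$, because $r_0+r_1-r\geq r_0$ there. It remains to consider $r/8<r_0<4r$. Since
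\begin{equation}\label{eq:angle}
|\theta_0|\le|\theta|+\pi\bigl(1-\cos(\theta-\theta_0)\bigr)^{1/2}\,,
\end{equation}
we have $\e^{-r_0(1-\cos(\theta-\theta_0))}|g(\bx_0)|\lesssim r^{-1-\sigma}\rho(\bx)^k$ in this region. The radial and angular components of $\nabla_{\bx}(\e^rK_0(r_1))$ are $\e^r(K_0-K_1\cos\vartheta)$ and $\e^rK_1\sin\vartheta$. We use the bounds $K_0(r_1)\lesssim r_1^{-1/2}\e^{-r_1}$ and $|K_1-K_0|(r_1)\lesssim r_1^{-3/2}\e^{-r_1}$, together with
\[
\int_{-\pi}^{\pi}|\vartheta|^j\e^{-r_1(1-\cos\vartheta)}\rd\vartheta\lesssim(1+r_1)^{-(j+1)/2}\,.
\]
They show that the integrals of $K_0$, $|K_0-K_1\cos\vartheta|$ and $K_1|\sin\vartheta|$ against $\e^{r_1\cos\vartheta}r_1\rd r_1\rd\vartheta$ over $r_1<5r$ are $O(r)$, $O(\log r)$ and $O(r^{1/2})$. This proves \eqref{eq:far}.

If $r_0\le r/4$, then $|\vartheta|<\pi/2$. Shifting the contour in $K_0(r_1)=\frac12\int\e^{-r_1\cosh t}\rd t$, we get
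\[
K_0(r_1)=\frac12\int_{\mathbb{R}}\e^{-r_1\cos(\vartheta+it)}\rd t=\frac12\int_{\mathbb{R}}\e^{-r\cosh t+r_0\cos(\theta+it-\theta_0)}\rd t\,,
\]
which gives \eqref{eq:near}. Finally, for $r_0\le N$,
\[
\bigl|\e^{-r_0(1-\cos(\theta+it-\theta_0))}\bigr|\le\e^{N(\cosh t-1)}\e^{-r_0(1-\cos(\theta-\theta_0))}\,.
\]
With \eqref{eq:angle}, this proves \eqref{eq:muN} for $j=0$, with $N$ in place of $2N$ in the exponential. The general case follows from Cauchy's estimates on disks of radius $\delta=N^{-1/2}\le1/2$, because $\cosh(|t|+\delta)-1\le2(\cosh t-1)+C\delta^2$.
\end{proof}

\section{Asymptote for arbitrary flows}

For comparison we first state the earlier result, which is not used in the proofs.

\begin{thm}[{\citealp[Theorem 2]{GW}}]\label{thm:GW}
Let $\bu$ solve \eqref{eq:ns} with $Q=0$, let $\varepsilon\in(0,1/2)$ and $A,B\in\mathbb{R}$, and put $\bar{\bu}=\bu-\bu_\infty-2\nabla(A\log r+B\theta)$. If
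\[
|\bar{\bu}\cdot\be_r|\le\nu r^{-1/2}\e^{-s/2}+\nu r^{-1-\varepsilon}\,,\qquad
|\bar{\bu}\cdot\be_\theta|\le\nu r^{-1}\e^{-s/2}+\nu r^{-1-\varepsilon}
\]
with $\nu$ sufficiently small, then \eqref{eq:one} holds with this $\varepsilon$.
\end{thm}

We remove these hypotheses and find the next term.

\begin{thm}\label{thm:main}
Let $\bu$ be any solution of \eqref{eq:ns}, and put
\[
A=\frac{F_1+4Q}{8\pi}\,,\qquad B=-\frac{F_2}{8\pi}\,,\qquad\kappa=\frac{D^2}{32\sqrt\pi}\,,\qquad\beta(\theta)=\kappa\cos\theta\,\Bigl|\sin\frac\theta2\Bigr|\,.
\]
There are a $2\pi$-periodic function $\mu$ and a number $\mu_2$ such that, for every $\varepsilon\in(0,1)$, we have $\mu\in C^{1,\varepsilon}$ and
\begin{gather}
\omega=r^{A(1-\cos\theta)+B\sin\theta}\left[\frac{\mu(\theta)}{r^{1/2}}+\frac{\beta(\theta)\mu(\theta)}{r}+O\left(\frac{1}{r^{1/2+\varepsilon}}\right)\right]\e^{-r(1-\cos\theta)}\,,\label{eq:main}\\
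\mu(\theta)=-\frac{D}{\sqrt{8\pi}}\,\theta+\mu_2\theta^2-\frac{\kappa}{\sqrt2}\,\theta|\theta|+O\bigl(|\theta|^{2+\varepsilon}\bigr)\,.\label{eq:mu0}
\end{gather}
\end{thm}

\begin{rem}\label{rem:drag}
Suppose that $D\neq0$. Then $\beta\mu\not\equiv0$, so \eqref{eq:one} holds if and only if $\varepsilon\le1/2$. In particular, the range $\varepsilon\in(0,1)$ mentioned in the introduction of \citet{GW} requires the second term of \eqref{eq:main}. By \eqref{eq:mu0}, $\mu$ is not $C^2$. In the wake $s\le1$, the first term of \eqref{eq:main} is of order $r^{-1}$, so the expansion is relevant there, unlike that of Theorem~\ref{thm:GW}.

The condition $D\neq0$ holds for every flow with $\bff=\bzero$ and $\bu^*=\bzero$. Indeed, integrating the last equation of \eqref{eq:bern} over $\Omega$, and using the first one and \eqref{eq:profile} for the boundary terms, gives $2D=\int_\Omega\omega^2$. This is positive, since otherwise $u_1-iu_2$ would be holomorphic, nonzero at infinity and zero on $\partial\mathcal{B}$.
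\end{rem}

\begin{proof}
Let $\bv=\bu-2\be_1$. Fix $R\geq16$ such that $\bu$ is smooth, $\bff=\bzero$ and $|\bv|\le1/10$ for $r\geq R-1$. We work in $r\geq R$. With $L=\Delta-\bu\cdot\nabla$, the Bernoulli function $\Phi=p+|\bu|^2/2$ and the vorticity satisfy
\begin{equation}\label{eq:bern}
\nabla\Phi=(\nabla\omega-\omega\bu)^\perp\,,\qquad L\omega=0\,,\qquad L\Phi=\omega^2\,.
\end{equation}
Let $V=v_1-iv_2$, so that $2\bar\partial V=-i\omega$. By \eqref{eq:bern}, the function
\begin{equation}\label{eq:H}
H=2V+\tfrac12V^2-\Phi+i\omega\qquad\text{satisfies}\qquad\bar\partial H=-v_2\omega\,,\quad\Im H=\omega-u_1v_2\,.
\end{equation}
Let $\chi$ be the indicator function of the enlarged wake $\cW=\{r\geq R,\ s\le K\log r\}$, in which $\theta=\tO(r^{-1/2})$. By Lemma~\ref{lem:apriori}, for suitable $K\geq4$ and $M$ and a suitable additive constant in $p$,
\begin{equation}\label{eq:apriori}
\begin{gathered}
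|\omega|\lesssim\chi r^{-1}+r^{-4}\,,\qquad|\Phi|\lesssim\chi r^{-1/2}+r^{-4}\,,\qquad|H|+|v_2|+|v_1-\tfrac12\Phi|\lesssim r^{-1}\,,\\
|\omega|+|\nabla\omega|\lesssim r^M\e^{-s}\,.
\end{gathered}
\end{equation}
By Lemma~\ref{lem:H}, there are real numbers $A$ and $B$ such that
\begin{equation}\label{eq:H1}
H_1:=H-\frac{4(A-iB)}{z}=\tO(r^{-3/2})\,.
\end{equation}
We define $\gamma$ with these numbers and identify them in Step 3.

\emph{Step 1: change of unknown.} Write $\omega=r^{\gamma-1/2}\e^{-s}b$ and $\Gamma=\gamma(\theta)\log r$. The equation $L\omega=0$ becomes
\begin{equation}\label{eq:b}
\cL b=\bw\cdot\nabla b+\varphi b\,,\qquad\bw=2\nabla\Gamma-\bv\,,
\end{equation}
where
\[
\varphi=\bv\cdot\nabla s-\frac{2\gamma}{r}+\frac{v_r}{2r}-\bv\cdot\nabla\Gamma+\Delta\Gamma+|\nabla\Gamma|^2-\frac{\gamma}{r^2}\,.
\]
By \eqref{eq:apriori}, both $\theta v_1$ and $v_\theta$ are $\tO(r^{-1})$. As $\gamma(0)=0$, the last four terms of $\varphi$ are $\tO(r^{-2})$, and so is $\Re[V^2(\e^{i\theta}-1)]$. We also have $\bv\cdot\nabla s=\Re[V(\e^{i\theta}-1)]$ and $\gamma=\Re[(A-iB)(1-\e^{-i\theta})]$. So \eqref{eq:H} gives
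\begin{equation}\label{eq:phi}
\varphi=\frac12\Re\bigl[H_1(\e^{i\theta}-1)\bigr]+\frac{\omega\sin\theta-\Phi(1-\cos\theta)}{2}+\frac{\Phi}{4r}+\tO(r^{-2})\,.
\end{equation}
Therefore $\varphi=\tO(r^{-3/2})$. Since $w_r=O(r^{-1/2})$ and $w_\theta=\tO(r^{-1})$, we conclude that
\begin{equation}\label{eq:gain}
|\cL b|\le\tO(r^{-3/2})\bigl(|b|+|\cD b|\bigr)\,.
\end{equation}
Whenever we apply Proposition~\ref{prop:lin} to a function, we first multiply it by a radial cut-off that vanishes for $r\le R$ and equals $1$ for $r\geq2R$. This only changes its image under $\cL$ on a compact set.

\emph{Step 2: the first term.} By \eqref{eq:apriori}, $|b|+|\cD b|\lesssim r^m$ for some integer $m\geq1$. If such a bound holds with $m\geq1/2$, then $|\cL b|\lesssim r^{m-5/4}$, and Proposition~\ref{prop:lin}(a) replaces $m$ by $m-1/4$. We thus reach $m=1/4$. Then $|\cL b|\lesssim r^{-9/8}$, so $b$ and $\cD b$ are bounded by part (b). Now $\cL b=\tO(r^{-3/2})$, and part (b) applies for every $\sigma<1/2$. It gives a function $\mu$, H\"older continuous of every order less than $1$, with
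\begin{equation}\label{eq:first}
|b-\mu|+|\cD b|=\tO(r^{-1/2})\,.
\end{equation}
On the ray $\theta=0$ we have $b=r^{1/2}\omega\to0$, so $\mu(0)=0$. Hence $b=\tO(\rho)$ and $\cL b=\tO(r^{-3/2}\rho)$. In part (c) with $k=1$, the polynomial is then $\Pi=\lambda\theta$ with $\lambda=\mu'(0)$, and we obtain
\begin{equation}\label{eq:linear}
|b-\lambda\theta|+|\cD(b-\lambda\theta)|=\tO(\rho^2)\,.
\end{equation}

\emph{Step 3: the wake and the constants.} Put
\[
\Phi_0=2\lambda r^{-1/2}\e^{-s}\,,\qquad\omega_0=\tfrac12\Phi_0\sin\theta\,.
\]
In $\cW$, the estimate \eqref{eq:linear} gives $\omega=\omega_0+\tO(r^{-3/2})$ and $\partial_r\omega=\tO(r^{-2})$. By \eqref{eq:bern},
\[
r^{-1}\partial_\theta\Phi=\partial_r\omega-u_r\omega=r^{-1}\partial_\theta\Phi_0+\tO(r^{-3/2})\qquad\text{in }\cW\,.
\]
We integrate along circles from the edge of $\cW$. Since $\omega,\omega_0,\Phi,\Phi_0$ are $O(r^{-4})$ outside $\cW$, we find
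\begin{equation}\label{eq:profile}
\omega=\omega_0+\tO(\chi r^{-3/2}+r^{-4})\,,\qquad\Phi=\Phi_0+\tO(\chi r^{-1}+r^{-4})\,.
\end{equation}
In particular $\int_{|\bx|=r}\Phi\to\sqrt{8\pi}\,\lambda$. By \eqref{eq:H} and \eqref{eq:H1},
\begin{equation}\label{eq:v}
v_r=\frac{2A}{r}+\frac{\Phi}{2}+\tO(\chi r^{-1}+r^{-3/2})\,,\qquad
v_\theta=\frac{2B}{r}-\frac{\omega_0}{2}+\tO(r^{-3/2})\,.
\end{equation}
Thus $Q=4\pi A+\sqrt{2\pi}\,\lambda$. On a circle, $(\nabla\bu+(\nabla\bu)^T)\be_r-\omega\be_\theta$ is a tangential derivative. Substituting $p=\Phi-|\bu|^2/2$ in the definition of $\bF$, we get
\[
\bF=\int_{|\bx|=r}\bigl(\omega\be_\theta-\Phi\be_r-2u_r\be_1-2v_\theta\be_2+O(|\bv|^2)\bigr)\,.
\]
Letting $r\to\infty$ gives $\bF=-(\sqrt{8\pi}\,\lambda+2Q)\be_1-8\pi B\be_2$. So $\lambda=-D/\sqrt{8\pi}$, the numbers $A$ and $B$ have the stated values, and $\kappa=\sqrt\pi\lambda^2/4$.

\emph{Step 4: the second term.} In view of \eqref{eq:profile}, the second part of Lemma~\ref{lem:H} applies. It shows that the first term of \eqref{eq:phi} is $-\beta r^{-3/2}+\tO(r^{-2})$. The second term is $\tO(r^{-2})$, because $\omega_0\sin\theta-\Phi_0(1-\cos\theta)=-\Phi_0(1-\cos\theta)^2/2$. Therefore
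\begin{equation}\label{eq:phi2}
\varphi=-\frac{\beta}{r^{3/2}}+\frac{\Phi_0}{4r}+\tO(r^{-2})\,.
\end{equation}
With \eqref{eq:b}, \eqref{eq:first} and $b=\tO(\rho)$, this gives $\cL b=-\beta\mu r^{-3/2}+\tO(r^{-2})$.

We smooth $\beta\mu$ with the heat semigroup on the circle, and set $a=\exp(r^{-1}\partial_\theta^2)(\beta\mu)$. Since $\beta\mu$ is H\"older continuous of every order less than $1$,
\[
a-\beta\mu=\tO(r^{-1/2})\,,\qquad\partial_\theta^2a=\tO(r^{1/2})\,,\qquad\partial_\theta^4a=\tO(r^{3/2})\,.
\]
As $\partial_ra=-r^{-2}\partial_\theta^2a$, it follows that $\cL(r^{-1/2}a)=-\beta\mu r^{-3/2}+\tO(r^{-2})$. So Proposition~\ref{prop:lin}(b) applies to $b-r^{-1/2}a$ for every $\sigma\in(1/2,1)$, and the limit of this function is $\mu$. We obtain $\mu\in C^{1,\varepsilon}$ and $b=\mu+\beta\mu r^{-1/2}+\tO(r^{-1})$, which is \eqref{eq:main}.

\emph{Step 5: the downstream direction.} Inserting \eqref{eq:linear}, \eqref{eq:v} and \eqref{eq:phi2} in \eqref{eq:b}, and using $\gamma'=B+O(\rho)$, we find
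\[
\cL b=\frac{2\lambda B(\log r-1)}{r^2}+\frac{\lambda\omega_0}{r}+\tO(r^{-3/2}\rho^2)\,.
\]
We apply the linear map $g\mapsto\mu[g]$ to the three terms, restricted to $r>R$. The first is radial and gives a constant. By Proposition~\ref{prop:lin}(c), the third gives a quadratic polynomial plus $O(|\theta|^{2+\varepsilon})$. The second gives
\[
\sqrt{\frac\pi2}\,\lambda^2\sin\frac\theta2\int_R^\infty\e^{-2t}I_1\Bigl(2t\cos\frac\theta2\Bigr)\frac{\rd t}{t}\,,
\]
where $I_1$ is the modified Bessel function. Since $\int_0^\infty\e^{-t}I_1(yt)\,\rd t/t=(1-\sqrt{1-y^2})/y$ for $0<y\le1$, this differs by an entire function from
\[
\sqrt{\frac\pi2}\,\lambda^2\tan\frac\theta2\,\Bigl(1-\Bigl|\sin\frac\theta2\Bigr|\Bigr)\,.
\]
Together with $\mu(0)=0$ and $\mu'(0)=\lambda$, this proves \eqref{eq:mu0}.
\end{proof}

Bounds like \eqref{eq:apriori} are classical for physically reasonable solutions \citep{Smith,Babenko}. We derive them directly in the form needed above. The proof combines \eqref{eq:bern}, as in \citet{GilbargWeinberger}, with the decay argument of \citet{Nash} and the similarity principle \citep{Vekua}.

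\begin{lem}\label{lem:apriori}
Every solution of \eqref{eq:ns} satisfies \eqref{eq:apriori}.
\end{lem}

\begin{proof}
The field $\bv$ solves the Stokes system with right-hand side $\partial_j(u_j\bv)$ and tends to zero, so $\omega\to0$ by interior estimates. Interior estimates for $L$ give
\begin{equation}\label{eq:interior}
|\nabla\omega(\bx)|\lesssim\int_{r_1<1}|\omega(\bx_0)|\,\rd\bx_0\,.
\end{equation}
Since $L\e^{(x_1\pm x_2)/2}\le0$, the maximum principle gives $|\omega|\lesssim\e^{(x_1-|x_2|)/2}$. Thus $\omega$, $\nabla\omega$ and $\nabla\Phi$ are bounded, and decay exponentially in the sector $\Sigma_0=\{|x_2|\geq2x_1\}$. We normalize $p$ so that $\Phi$ also decays exponentially in $\Sigma_0$. Everywhere $\Phi=O(r)$.

\emph{Bounds on vertical lines.} Let $\|\cdot\|_q$ be the $L^q$-norm on the line $x_1=t$, where $t$ is large. Let $Y\geq0$ be smooth, with $Y$ and $\nabla Y$ of polynomial growth and exponentially small in $\Sigma_0$. Suppose that $LY\geq g_+-g_-$, where $g_\pm\geq0$ and $g_-$ is integrable. Since $u_1\geq1$, the divergence theorem shows that $y(t)=\|Y\|_1$ satisfies
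\[
\int_{r>R,\,x_1<t}g_+\le C+y'(t)-y(t)\,,
\]
where $C$ depends only on $\int g_-$ and on bounds for $Y,\nabla Y$ on $r=R$. We multiply by $\e^{t_0-t}$ and integrate over $t>t_0$, to get
\begin{equation}\label{eq:flux}
y(t_0)+\int_{r>R,\,x_1<t_0}g_+\le C\,.
\end{equation}
We use this three times. First, $Y=(\delta^2+\omega^2)^{1/2}-\delta$ with $\delta\to0$ gives $\|\omega\|_1\lesssim1$. Then $\|\nabla\omega\|_1\lesssim1$ by \eqref{eq:interior}, and $\Phi$ is bounded because
\begin{equation}\label{eq:d2Phi}
u_1\omega=\partial_1\omega-\partial_2\Phi\,.
\end{equation}
Second, \eqref{eq:d2Phi} gives $\omega^2\le|\nabla\Phi|^2+|\nabla\omega|^2$. So $Y=\cosh2\Phi-1+C_0\omega^2$, with $C_0=1+2\sup\cosh2\Phi$, satisfies
\[
LY=4|\nabla\Phi|^2\cosh2\Phi+2\omega^2\sinh2\Phi+2C_0|\nabla\omega|^2\geq2\omega^2+2|\nabla\omega|^2\,.
\]
By \eqref{eq:flux}, $\omega$ and $\nabla\omega$ are square integrable. Third, $Y=(\delta^2+\Phi^2)^{1/2}-\delta$ satisfies $LY\geq-\omega^2$, which gives $\|\Phi\|_1\lesssim1$.

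\emph{Algebraic decay.} Put $m(t)=\|\omega\|_2^2$, $d(t)=\|\nabla\omega\|_2^2$ and $J(t)=\int_t^\infty d$. The function $d$ is bounded. Integrating $L\omega^2=2|\nabla\omega|^2$ over $x_1>t$ gives $J\lesssim m+d$; there is no term at infinity because $m+d$ is integrable. Let $\omega_\ell$ be a mollification of $\omega$ in $x_2$ at scale $\ell$. By \eqref{eq:d2Phi},
\[
m\le\int\bigl(u_1\omega(\omega-\omega_\ell)+\omega_\ell\,\partial_1\omega+\Phi\,\partial_2\omega_\ell\bigr)\rd x_2\lesssim m^{1/2}\bigl((\ell+1)d^{1/2}+\ell^{-3/2}\bigr)\,.
\]
Optimizing in $\ell$ gives $m\lesssim d^{3/5}$. Hence $J\lesssim(-J')^{3/5}$ and $J\lesssim t^{-3/2}$. By H\"older's inequality $\int_t^{2t}m\lesssim t^{-1/2}$, and summing over dyadic annuli gives $\omega\in L^{7/4}(r>R)$.

Every interval $(t,2t)$ contains a point where $d\lesssim t^{-5/2}$, and at this point $\|\omega\|_\infty^2\lesssim(md)^{1/2}\lesssim t^{-2}$. We apply the maximum principle in the half-plane to the right of that line. With \eqref{eq:interior} and $\|\Phi\|_\infty^2\lesssim\|\Phi\|_1\|\partial_2\Phi\|_\infty$, we get
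\begin{equation}\label{eq:algebraic}
|\omega|+|\nabla\omega|\lesssim r^{-1}\,,\qquad|\Phi|\lesssim r^{-1/2}\,.
\end{equation}

\emph{The velocity.} By \eqref{eq:H}, $\bar\partial H=qH+g$ with $|q|\le|\omega|$ and $|g|\le\omega^2$. We extend $q$ and $g$ by zero for $r<R$. The function $\Lambda=\cC q$ is bounded because $q\in L^{7/4}\cap L^\infty$. Also $\cC(\e^{-\Lambda}g)=O(r^{-1})$, because $g$ is integrable and $O(r^{-2})$. The function $\e^{-\Lambda}H-\cC(\e^{-\Lambda}g)$ is holomorphic in $r>R$ and tends to zero. Hence $H=O(r^{-1})$. The bounds on $v_2$ and $v_1-\Phi/2$ now follow from \eqref{eq:H} and \eqref{eq:algebraic}.

\emph{Exponential decay.} For $\bar\omega=r^M\e^{-as}$ we compute
\[
\frac{L\bar\omega}{\bar\omega}=-\frac{2M+a}{r}-2(1-a)\Bigl(a-\frac Mr\Bigr)\frac sr+\frac{M^2}{r^2}-\frac{Mv_r}{r}+a\Bigl(v_2\sin\theta-\frac{v_1s}{r}\Bigr)\,.
\]
Take $a=1/2$. Since $v_2=O(r^{-1})$ and $v_1\to0$, this is negative if first $M$ and then $r$ are large. The maximum principle and \eqref{eq:interior} give $|\omega|+|\nabla\omega|\lesssim r^M\e^{-s/2}$. Integrating $\nabla\Phi$ along the negative $x_1$-axis and then along circles gives $|\Phi|\lesssim r^{M+1}\e^{-s/2}$. With \eqref{eq:algebraic} and $K=2M+10$, we obtain the first two bounds in \eqref{eq:apriori}. They imply that $v_1s$ is bounded. So $L\bar\omega\le0$ at large distances also for $a=1$ and a larger $M$, which gives the last bound.
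\end{proof}

\begin{lem}\label{lem:H}
There are $A,B\in\mathbb{R}$ such that \eqref{eq:H1} holds. If moreover $\omega=\omega_0+\tO(r^{-3/2})$ in $\cW$, with $\omega_0=\lambda r^{-1/2}\e^{-s}\sin\theta$, then for $\theta\neq0$,
\[
H_1=\frac{\kappa}{z\sqrt{-z}}+\tO\Bigl(\frac{1}{r^2|\theta|}\Bigr)\,,\qquad\kappa=\frac{\sqrt\pi}{4}\lambda^2\,,
\]
where the square root is the principal one.
\end{lem}

\begin{proof}
The arc $\cW\cap\{r=t\}$ has length $\tO(t^{1/2})$, and $r_1\gtrsim1+|r-r_0|$ when $r_1\geq1$. Therefore
\begin{equation}\label{eq:wakeint}
\int_{\cW}\frac{\rd\bx_0}{r_0^{1/2+a}\,r_1}=\tO(r^{-a})\qquad\text{for }0<a\le1\,.
\end{equation}
Let $G=\bar\partial(zH)=-zv_2\omega$, extended by zero for $r<R$. By \eqref{eq:apriori}, $|G|\lesssim\chi r^{-1}+r^{-4}$. The part of $G$ outside $\cW$ contributes $O(r^{-1})$ to $\cC G$, so $\cC G=\tO(r^{-1/2})$. The function $zH-\cC G$ is bounded and holomorphic in $r>R$. Calling its limit $4(A-iB)$, we have $zH_1=\cC G+O(r^{-1})$, which proves \eqref{eq:H1}.

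Under the additional hypothesis, \eqref{eq:H} and \eqref{eq:H1} give in $\cW$
\[
v_2=\frac{\omega_0}{2}+\frac{2B}{r}+\tO(r^{-3/2})\,,\qquad G=-\frac r2\,\omega_0^2-2B\omega_0+\tO(r^{-3/2})\,.
\]
Since $\omega_0$ is odd in $\theta$, the integral of $G$ over the arc $\cW\cap\{r=t\}$ is $-\kappa t^{-1/2}+\tO(t^{-1})$. In the integral defining $\cC G$, we replace $(z-z_0)^{-1}$ by $(z-r_0)^{-1}$ for $\bx_0\in\cW$. We have $|z-r_0|\gtrsim|\theta|(r+r_0)$ and $|z_0-r_0|=\tO(r_0^{1/2})$, so by \eqref{eq:wakeint} the error is $\tO(1/(r|\theta|))$. Up to errors of the same order, $\cC G$ is thus equal to
\[
\frac\kappa\pi\int_0^\infty\frac{\rd t}{t^{1/2}(t-z)}=\frac{\kappa}{\sqrt{-z}}\,.\qedhere
\]
\end{proof}

\section{Amplitude of the asymptote}

The expansion \eqref{eq:main} gives the size of $\omega$ only in the directions where $\mu\neq0$. We now show that, apart from flows that are irrotational at large distances, finitely many directions are left out. This may be compared with Rellich's lemma in scattering theory.

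\begin{thm}\label{thm:zeros}
Let $\bu$ be any solution of \eqref{eq:ns}. Then $\mu$ is real analytic on $(0,2\pi)$. If the support of $\omega$ is unbounded, then in addition:
\begin{enumerate}
\item[(a)] $\mu(\theta)\sim c\,\theta^n$ as $\theta\to0$, for some integer $n\geq1$ and some $c\neq0$, and $\mu$ has finitely many zeros in $[0,2\pi)$;
\item[(b)] if $(A,B)\neq(0,0)$, then \eqref{eq:main} is false for $\varepsilon=1$.
\end{enumerate}
\end{thm}

\begin{rem}
It follows that if $\omega=o(r^{\gamma-1/2}\e^{-s})$ along infinitely many rays from the origin, then $\omega$ has bounded support. By Remark~\ref{rem:drag}, both (a) and (b) apply to every flow with $\bff=\bzero$ and $\bu^*=\bzero$. Exceptional directions do occur: if $D\neq0$, then $\mu$ changes sign at $0$, and by periodicity it has a zero in $(0,2\pi)$.
\end{rem}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{thm:main}.

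\emph{Step 1: analyticity.} In Steps 1 and 2, angles and the branches of $\log z$ and $z^{1/2}$ refer to $\theta\in(0,2\pi)$. Fix $\theta_*\in(0,2\pi)$ and a small $\delta>0$. In the sector $\Sigma=\{r>R,\ |\theta-\theta_*|<5\delta\}$ we have $|\omega|\lesssim\e^{-2ar}$ for some $a>0$. With $E_*=\exp(a\e^{-i\theta_*}z)$, the function
\[
V_*=V-E_*^{-1}\,\cC\bigl(\mathbf{1}_\Sigma E_*\bar\partial V\bigr)
\]
is holomorphic in $\Sigma$, and $|V-V_*|\lesssim\e^{-ar/2}$ there. By \eqref{eq:H} and Lemma~\ref{lem:H}, $1+V_*/2$ has a primitive
\[
Z=z+(A-iB)\log z-\frac{i\kappa}{2}z^{-1/2}+\mathcal{E}(z)\,,\qquad\mathcal{E}=\tO(r^{-1})\,,
\]
with $\mathcal{E}$ holomorphic. Since $Z'\to1$, the map $z\mapsto Z$ is injective at large distances in $\Sigma$, and its image contains all large $Z$ with $|\arg Z-\theta_*|<4\delta$.

We regard $h=\e^{-\Re Z}\omega$ as a function of $Z$. The equation $L\omega=0$ reads
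\[
|Z'|^2\e^{\Re Z}(\Delta_Z-1)h=(\bu-2\nabla\Re Z)\cdot\nabla\omega\,,
\]
and $|\bu-2\nabla\Re Z|=|V-V_*|$. By \eqref{eq:apriori} and $Z-z=O(\log r)$, we have for some $M'$
\[
|h|+|\nabla_Zh|\lesssim|Z|^{M'}\e^{-|Z|}\,,\qquad|(\Delta_Z-1)h|\lesssim\e^{-(1+a/3)|Z|}\,.
\]
Let $\chi_*$ be a cut-off with bounded derivatives, supported where $|Z|$ is large and $|\arg Z-\theta_*|\le3\delta$, and equal to $1$ near infinity for $|\arg Z-\theta_*|\le2\delta$. Put $q=(1-\Delta_Z)(\chi_*h)$, so that $\chi_*h=K_0*q/2\pi$. If $|\Re\alpha-\theta_*|\le\delta$ and $|\Im\alpha|$ is small, then for some $a'>0$
\[
\bigl|\e^{r_0\cos(\alpha-\theta_0)}q(\bx_0)\bigr|\lesssim\e^{-a'r_0}\,.
\]
For $|\theta_0-\theta_*|\le2\delta$ this follows from the bound on $(\Delta_Z-1)h$, and elsewhere from $\cos(\Re\alpha-\theta_0)\le\cos\delta$. Hence
\[
\hat\mu(\alpha)=\frac{1}{\sqrt{8\pi}}\int\e^{r_0\cos(\alpha-\theta_0)}q(\bx_0)\,\rd\bx_0
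\]
is holomorphic near $\theta_*$. The quantity $r^{1/2}\e^{r-r_0\cos(\theta-\theta_0)}K_0(r_1)$ is always $O((r/r_1)^{1/2})$, and equals $\sqrt{\pi/2}+O((1+r_0^2)/r)$ for $r_0\le r^{1/2}$. Using this in the $Z$-plane, we obtain
\[
\omega=\e^{\Re Z-|Z|}\,|Z|^{-1/2}\bigl(\hat\mu(\arg Z)+O(r^{-1})\bigr)\qquad\text{for }|\theta-\theta_*|\le\delta/2\,.
\]
Expanding $|Z|=|r+\e^{-i\theta}(Z-z)|$ to second order gives
\[
\Re Z-|Z|=-s+\Re\bigl[(1-\e^{-i\theta})(Z-z)\bigr]-\frac{\gamma'(\theta)^2\log^2r}{2r}+O\Bigl(\frac{\log r}{r}\Bigr)\,.
\]
Comparing with \eqref{eq:main}, we find
\[
\mu(\theta)=\hat\mu(\theta)\exp\bigl(B\theta(1-\cos\theta)-A\theta\sin\theta\bigr)\,,
\]
so $\mu$ is analytic near $\theta_*$.

\emph{Step 2: proof of (b), given (a).} In terms of the harmonic function $X=\Re(iz^{-1/2}\mathcal{E})$, the same computation gives
\[
b=\mu\Bigl[1+\frac{\beta}{r^{1/2}}+2r^{1/2}X\sin\frac\theta2-\frac{\gamma'^2\log^2r}{2r}\Bigr]+O\Bigl(\frac{\log r}{r}\Bigr)\,.
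\]
By (a) we can choose $\theta_*$ with $\mu(\theta_*)\neq0$. If \eqref{eq:main} holds with $\varepsilon=1$, then, locally uniformly in a sector around $\theta_*$,
\[
\lim_{t\to\infty}\frac{t^{3/2}X(t\bx)}{\log^2t}=\frac{\gamma'(\theta)^2}{4r^{3/2}\sin(\theta/2)}\,.
\]
This limit is harmonic. So $\gamma'^2=\sin\frac\theta2\,(c_1\cos\frac{3\theta}2+c_2\sin\frac{3\theta}2)$ on an interval, and therefore for all $\theta$. The right-hand side has mean zero, whereas the left-hand side has mean $(A^2+B^2)/2$. Thus $A=B=0$.

\emph{Step 3: proof of (a).} If $\mu\sim c\,\theta^n$ with $c\neq0$, then $n\geq1$ and the zeros of $\mu$ accumulate neither at $0$ nor at $2\pi$. By analyticity they are finite in number. Suppose instead that $\mu$ has no such behavior at $0$. We show that $\omega=0$ for $r>R$.

Assume that $|b|+|\cD b|\lesssim\rho^k$, which is true for $k=0$. Choose $\sigma\in(1/4,1/2)$ with $k+2\sigma\notin\mathbb{N}$. By \eqref{eq:gain}, Proposition~\ref{prop:lin}(c) applies, and our supposition forces $\Pi=0$. So $k$ can be replaced by $k+2\sigma$. By induction,
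\begin{equation}\label{eq:flat}
|b|+|\cD b|\lesssim\rho^k\qquad\text{for every }k\,.
\end{equation}
Moreover $\lambda=0$, so \eqref{eq:apriori} and \eqref{eq:profile} give $\bw=\tO(r^{-1})$. By \eqref{eq:b}, the function $h=r^{-1/2}\e^{-r}b$ satisfies
\[
|(\Delta-1)h|\le\tO(r^{-1})\,|\nabla h+h\be_r|+\tO(r^{-3/2})\,|h|\,.
\]
We pass to the parabolic coordinates $z=(\xi+i\eta)^2/2$ with $\xi>0$, and put
\[
\mathcal{P}=\partial_\xi^2+\partial_\eta^2-\xi^2-\eta^2\,,\qquad
\mathcal{N}(h)=h^2+(\partial_\xi h+\xi h)^2+(\partial_\eta h+\eta h)^2\,.
\]
Since $2r=\xi^2+\eta^2$ and $\mathcal{P}=2r(\Delta-1)$, we get $|\mathcal{P}h|^2\lesssim\xi^{-3/2}\mathcal{N}(h)$ for large $\xi$. Also $\rho\lesssim(1+|\eta|)/\xi$, so by \eqref{eq:flat}, for every $k$,
\[
|h|+|\partial_\xi h|+|\partial_\eta h|\lesssim\xi^{-k}(1+|\eta|)^k\e^{-(\xi^2+\eta^2)/2}\,.
\]
For fixed $\tau$, the weight of Lemma~\ref{lem:carleman} satisfies $\e^\Psi\lesssim\xi^\tau\e^{\xi^2/2}$. By truncation at infinity, that lemma therefore applies to $h$ multiplied by a cut-off in $\xi$ that vanishes for $\xi\le\xi_1-1$ and equals $1$ for $\xi\geq\xi_1$. It gives
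\[
\int_{\xi>\xi_1}\xi^{-2}\e^{2\Psi}\mathcal{N}(h)\le C\int_{\xi>\xi_1}\xi^{-5/2}\e^{2\Psi}\mathcal{N}(h)+C_1\e^{2\Psi(\xi_1)}\,,
\]
where $C$ is independent of $\tau$ and $\xi_1$, and $C_1$ is independent of $\tau$. We fix $\xi_1$ so large that the first term on the right is absorbed by the left. Since $\Psi'\geq\sqrt\tau$, letting $\tau\to\infty$ shows that $h=0$ for $\xi>\xi_1$. Thus $\omega$ vanishes on an open set, and by unique continuation for $L$ it vanishes for $r>R$.
\end{proof}

The last lemma is a Carleman estimate. As usual for such estimates, the weight is slightly convexified, here by the term $-1/\xi$ in $\nu$.

\begin{lem}\label{lem:carleman}
For $\tau\geq1$ let $\nu=\tau(2-1/\xi)$, and let $\Psi$ be a primitive of $\psi=(\xi^2+\nu)^{1/2}$. There is a constant $C$ independent of $\tau$ such that, for all $h\in C_c^\infty(\{\xi>4\})$,
\[
\int\xi^{-2}\e^{2\Psi}\mathcal{N}(h)\,\rd\xi\,\rd\eta\le C\int\xi^{-1}\e^{2\Psi}|\mathcal{P}h|^2\,\rd\xi\,\rd\eta\,.
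\]
\end{lem}

\begin{proof}
Put $f=\e^\Psi h$, $g=\e^\Psi\mathcal{P}h$ and $I=\int g^2/\xi$. Then
\[
g=\partial_\xi^2f-2\psi\,\partial_\xi f+(\nu-\psi')f+\partial_\eta^2f-\eta^2f\,.
\]
We have $\psi\psi'=\xi+\nu'/2\geq\xi$ and $\psi\psi''=1+\nu''/2-\psi'^2\le\nu/\psi^2$. Hence $\psi''\le2\tau\xi^{-3}$, and $\nu'-\psi''\geq\tau/(2\xi^2)$ for $\xi>4$. Integration by parts gives
\[
-\int g\,\partial_\xi f=2\int\psi(\partial_\xi f)^2+\frac12\int(\nu'-\psi'')f^2\,.
\]
By Young's inequality and $\psi\geq\xi$, it follows that $\tau\int\xi^{-2}f^2\le I$. Multiplying instead by $-\xi^{-2}f$, we get
\[
\int\xi^{-2}\bigl((\partial_\xi f)^2+(\partial_\eta f)^2+\eta^2f^2\bigr)=-\int\xi^{-2}gf+\int\Bigl(\frac{\nu}{\xi^2}+\frac{3}{\xi^4}-\frac{2\psi}{\xi^3}\Bigr)f^2\le CI\,.
\]
This proves the lemma, because $\e^\Psi(\partial_\xi h+\xi h)=\partial_\xi f-(\psi-\xi)f$ and $(\psi-\xi)^2\le2\tau$.
\end{proof}

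\end{document}
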